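\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bee}{\mathbf{e}}
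\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Wall}{Wall}

\title[Specialization of Bernstein-Sato ideals]{Specialization of Bernstein-Sato ideals without the Cohen-Macaulay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the zero locus of a Bernstein-Sato ideal with the locus obtained by first restricting the exponents to an affine subspace with a positive direction, such as a diagonal. On this subspace the two loci can differ only at points where $\shD_X[\bs]\bff^\bs$ is not flat and which lie on no jumping wall of the mixed multiplier ideals. We prove that they agree for every hyperplane arrangement, with any multiplicities and any factorization, and more generally for every arrangement of smooth hypersurfaces with smooth intersections. For these divisors this removes the Cohen-Macaulay hypothesis from a theorem of Wu.

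We also show that diagonal specialization fails for a locally quasi-homogeneous divisor in $\C^4$. This is the smallest dimension in which such a divisor can exist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bernstein-Sato ideals and linear specialization}
Fix a smooth irreducible complex algebraic variety $X$ of dimension $n$ and nonzero regular functions $f_1,\dots,f_r$ on it. Put $\bff=(f_1,\dots,f_r)$, $f=\prod_i f_i$, $\bs=(s_1,\dots,s_r)$ and $\one=(1,\dots,1)$. Let $D$ be the reduced divisor of $f$, and $U=X\setminus D$. For an affine subspace $\Lambda\subseteq\C^r$ with coordinate ring $R_\Lambda$ and for $\bmm\in\Z^r$, consider the modules
\[
\cM^\bmm_\Lambda=(\shD_X\otimes_\C R_\Lambda)\,\bff^{\bs+\bmm}\ \subseteq\ \cN_\Lambda=(\sO_X[1/f]\otimes_\C R_\Lambda)\,\bff^\bs,\qquad \cM_\Lambda=\cM_\Lambda^{\mathbf 0}.
\]
For $\bmm\in\Z^r_{\ge0}$ we set
\[
B^\bmm_{\bff,\Lambda}=\Ann_{R_\Lambda}(\cM_\Lambda/\cM^\bmm_\Lambda).
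\]
We omit $\Lambda$ when $\Lambda=\C^r$, and we omit $\bmm$ from $B$ when $\bmm=\one$. Thus $\cM=\shD_X[\bs]\bff^\bs$, and $B_\bff$ is the Bernstein-Sato ideal of $\bff$. If $\Lambda$ is the image of the diagonal embedding $\delta\colon\C\to\C^r$, then $B_{\bff,\Lambda}$ is generated by the $b$-function $b_f$. If $\Lambda=(s_{r-1}=s_r)$, it is the Bernstein-Sato ideal of $(f_1,\dots,f_{r-2},f_{r-1}f_r)$. We call $\Lambda$ \emph{positive} if its direction space contains a vector of $\R^r_{>0}$, as it does in these examples.

Functional equations can be restricted, so the zero loci satisfy $Z(B^\bmm_{\bff,\Lambda'})\subseteq Z(B^\bmm_{\bff,\Lambda})$ for $\Lambda'\subseteq\Lambda$. The specialization problem (cf.\ \cite[\S4.21]{Bu}) asks whether
\begin{equation}\label{eq:spec}
Z(B^\bmm_{\bff,\Lambda})=\Lambda\cap Z(B^\bmm_\bff),
\end{equation}
and in particular whether $Z(b_f)=\delta^{-1}(Z(B_\bff))$.

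Wu \cite[Theorems 1.1 and 4.3]{Wu1} proved \eqref{eq:spec} for $\bmm=\one$ and full or partial diagonals, assuming that $\cM$ is Cohen-Macaulay. Bath \cite{Ba} proved it for such subspaces when $D$ is tame, Saito-holonomic and strongly Euler-homogeneous. For arbitrary $\bff$, van der Veer \cite[Theorem F]{Ve} showed that a point of $\delta^{-1}(Z(B_\bff))$ is a root of $b_f$ if it is the smallest such point in its class modulo $\Z$. Guo and Xiang \cite{GX} showed that the two sets have the same least and greatest elements.

Our criterion involves two subsets of $\C^r$. The first is the non-flat locus
\[
\Sigma(\bff)=\{\alpha\in\C^r\mid \Tor_1^{\C[\bs]}(\cM,\C_\alpha)\neq0\},
\]
where $\C_\alpha$ is the residue field at $\alpha$. For the second, write $\cJ(\bff^\beta)$ for the multiplier ideal of $\sum_i\beta_i\operatorname{div}(f_i)$. Let $\Wall^\bmm(\bff)$ be the Zariski closure of the set of points $-\beta$, with $\beta\in\Q^r_{>0}$, such that
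\begin{equation}\label{eq:wall}
\bff^\bmm\in\cJ(\bff^\beta)_x\subsetneq\cJ(\bff^{(1-\epsilon)\beta})_x\qquad(0<\epsilon\ll1)
\end{equation}
at some $x\in X$. It is a finite union of hyperplanes (Lemma \ref{lm:walls}).

\begin{theorem}\label{thm:main}
For every $\bff$, every $\bmm\in\Z^r_{\ge0}$ and every positive $\Lambda$,
\[
\big(\Lambda\cap Z(B^\bmm_\bff)\big)\setminus Z(B^\bmm_{\bff,\Lambda})\ \subseteq\ \Sigma(\bff)\setminus\Wall^\bmm(\bff).
\]
In particular, \eqref{eq:spec} holds whenever $\Lambda\cap\Sigma(\bff)\subseteq\Wall^\bmm(\bff)$.
\end{theorem}

If $\cM$ is Cohen-Macaulay then $\Sigma(\bff)$ is empty (Lemma \ref{lm:cm}). So the theorem contains Wu's in the algebraic setting, which is the only setting considered here.

To apply the criterion when $\Sigma(\bff)$ is not empty, we have to locate this set. Throughout, $\mu\colon Y\to X$ is a projective log resolution of $D$ which is an isomorphism over $U$, and $E=\mu^{-1}(D)=\sum_{j\in S}E_j$ is reduced. We write $\ord_j$ for the order along $E_j$, and
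\[
L_j(\bs)=\sum_i\ord_j(f_i)\,s_i,\qquad \nu_j=\ord_j(K_{Y/X})+1 .
\]

\begin{theorem}\label{thm:flat}
Suppose that $f$ is reduced and that $R^q\mu_*\Omega^{n-q}_Y(\log E)=0$ for all $q>0$. Then $\Sigma(\bff)$ is contained in the union of the hyperplanes
\[
(L_j(\bs)+c=0),\qquad j\in S,\quad c\in\Z,\quad \nu_j\le c<L_j(\one).
\]
\end{theorem}

\subsection{Hyperplane arrangements}
We call $D$ a \emph{clean arrangement} if its irreducible components and all their scheme-theoretic intersections are smooth. We call it \emph{locally clean} if this holds on an \'etale cover of $X$. Hyperplane arrangements and toric arrangements are clean. So is a union of smooth, pairwise transversal curves on a surface, although its singularities need not be quasi-homogeneous.

Whether diagonal specialization holds for all hyperplane arrangements was left open in \cite[\S1.3]{Wu1}. We show that for a clean arrangement every hyperplane in Theorem \ref{thm:flat} is a wall. This leads to our main application.

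\begin{theorem}\label{thm:arr}
Suppose that $D$ is locally clean, for instance an arbitrary hyperplane arrangement. The $f_i$ may be reducible or non-reduced, and may have common factors. Then \eqref{eq:spec} holds for every $\bmm\in\Z^r_{>0}$ and every positive $\Lambda$. In particular,
\[
\delta^{-1}(Z(B_\bff))=Z(b_f),
\]
and the corresponding equality holds for every partial diagonal.
\end{theorem}

It follows that a single locus determines the zero loci for all multiplicities and all factorizations of an arrangement.

\begin{coro}\label{cor:multi}
Let $\bh=(h_1,\dots,h_d)$ be equations of distinct hyperplanes in $\C^n$, and let $f_i=\prod_kh_k^{a_{ik}}$. Define $\rho\colon\C^r\to\C^d$ by $\rho(\bs)_k=\sum_ia_{ik}s_i$, and suppose that $\bmm=\rho(\one)\in\Z^d_{>0}$. Then
\[
Z(B_\bff)=\{\alpha\in\C^r\mid \rho(\alpha)+\ba\in Z(B_\bh)\text{ for some }\ba\in\Z^d\text{ with }\mathbf 0\le\ba\le\bmm-\one\}.
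\]
In particular, $t$ is a root of the $b$-function of $\prod_kh_k^{m_k}$ if and only if $t\bmm+\ba\in Z(B_\bh)$ for some such $\ba$.
\end{coro}

Davis and Yang \cite{DY} and Wu \cite{Wu2} recently proved the $n/d$-conjecture. They showed that $-n/d,-(n+1)/d,\dots,-1$ are roots of the $b$-function of an irreducible essential central arrangement of degree $d$ in $\C^n$. One case of Theorem \ref{thm:arr}, the full diagonal for a reduced hyperplane arrangement, can also be obtained by combining this result with \cite{Ve,GX} and with Saito's bound $Z(b_f)\subseteq(-2,0)$ \cite{Sai}. That argument treats the points on the two sides of $-1$ separately. On a partial diagonal there is no such dichotomy, because different edges may impose opposite inequalities. Theorem \ref{thm:flat} takes its place.

\begin{example}
The divisor of the pair $\bff=(z,\ x^4+y^4+2zx^2y^2)$ of Brian\c con and Maynadier \cite{BM} is locally clean where $z\ne\pm1$. By \cite[Example 4]{BO}, the zero locus of its local Bernstein-Sato ideal at the origin has the isolated point $(-2,-3/2)$. When $\cM$ is Cohen-Macaulay this locus has pure codimension one \cite[Lemma 2.5 and Proposition 3.8]{Wu1}. Hence Theorem \ref{thm:arr} covers tuples for which Wu's hypothesis fails.
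\end{example}

\subsection{Locally quasi-homogeneous divisors}
A divisor is \emph{locally quasi-homogeneous} if each of its germs is defined, in suitable analytic coordinates, by a weighted homogeneous polynomial with positive weights. Such divisors are Saito-holonomic and strongly Euler-homogeneous, and they include all hyperplane arrangements. In view of Theorem \ref{thm:arr}, one may ask whether tameness can be dropped from Bath's theorem altogether. One may also ask whether smoothness of the components is enough in Theorem \ref{thm:arr}. Both answers are negative.

\begin{theorem}\label{thm:counter}
Let $g=u^5+u^3vx+x^2y$.
\begin{enumerate}
\item The tuple $\bff=(g,\,v-u,\,v+u)$ defines a locally quasi-homogeneous divisor in $\C^4$. The locus $Z(B_\bff)$ contains $(5s_1+s_2+s_3+6=0)$, hence $\delta(-6/7)$, but $b_f(-6/7)\ne0$.
\item The tuple $\bff=(z,\,z-g,\,v-u,\,v+u)$ defines a locally quasi-homogeneous union of four smooth hypersurfaces in $\C^5$. The locus $Z(B_\bff)$ contains $\delta(-11/12)$, but $b_f(-11/12)\ne0$.
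\end{enumerate}
\end{theorem}

Every divisor in dimension at most three is tame. So, by \cite{Ba}, the dimension in (1) cannot be lowered.

\subsection{}
Section \ref{sec:fib} treats the points outside $\Sigma(\bff)$, by a local form of the arguments in \cite{Wu1,Ve}. In Section \ref{sec:lat} we construct flat submodules of $\cN$ from a log resolution and prove Theorem \ref{thm:flat}. Section \ref{sec:spe} treats the walls and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:arr} concerns arrangements, and Section \ref{sec:ex} contains the counterexamples.

\section{Relative $\shD$-modules and their fibers}\label{sec:fib}

\subsection{Relative holonomicity}
A coherent $\shD_X[\bs]$-module is \emph{relative holonomic} if each component of its relative characteristic variety in $T^*X\times\C^r$ is the product of a conic Lagrangian and a subvariety of $\C^r$. This property passes to subquotients and to the modules $\mathcal Ext^k_{\shD_X[\bs]}(-,\shD_X[\bs])$ \cite[Lemma 3.2.4]{BVWZ}. The module is \emph{Cohen-Macaulay} if only one of these $\mathcal Ext^k$ is nonzero. We use three known results.

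\begin{theorem}\label{thm:known}
\begin{enumerate}
\item \textup{(Maisonobe \cite{Ma}; see \cite[Theorem 3.2]{Wu1})} The module $\cM$ is relative holonomic of grade $n$.
\item \textup{(Sabbah \cite{Sab})} The ideal $B_\bff$ contains a product of polynomials $L\cdot\bs+c$ with $L\in\Z^r_{\ge0}\setminus\{0\}$ and $c\in\Q$.
\item \textup{(van der Veer \cite[Theorem E]{Ve})} If $\cQ$ is relative holonomic and $\alpha\in Z(\Ann_{\C[\bs]}\cQ)$, then $\cQ\otimes_{\C[\bs]}\C_\alpha\neq0$.
\end{enumerate}
\end{theorem}

Part (3) is stated in \cite{Ve} for affine space. It extends to affine $X$ by a closed embedding \cite[\S4.1]{GX}, and then to any $X$ by a finite affine cover.

\begin{lemma}\label{lm:cm}
If $\cM$ is Cohen-Macaulay, then $\Sigma(\bff)=\emptyset$.
\end{lemma}
\begin{proof}
The dual $\D\cM$ is a relative holonomic module placed in degree $0$. Hence $\D\cM\otimes^L\C_\alpha$ has holonomic cohomology, in degrees $\le0$. Duality commutes with derived base change and is exact on holonomic modules. Therefore $\cM\otimes^L\C_\alpha\simeq\D(\D\cM\otimes^L\C_\alpha)$ has no cohomology in negative degrees.
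\end{proof}

\subsection{Specialization at flat points}

\begin{prop}\label{prop:flatpt}
Let $\ell$ be a positive line and $\alpha\in\ell\cap Z(B^\bmm_\bff)$. If $\alpha\notin\Sigma(\bff)$, then $\alpha\in Z(B^\bmm_{\bff,\ell})$.
\end{prop}
\begin{proof}
Write $R_\ell=\C[t]$ with $t(\alpha)=0$. As $\cN$ is flat over $\C[\bs]$, the kernel of the surjection $\cM\otimes_{\C[\bs]}R_\ell\to\cM_\ell$ is $\cT=\Tor_1^{\C[\bs]}(\cN/\cM,R_\ell)$.

Take $b\in B_\bff$ as in Theorem \ref{thm:known}(2). The module $\cN/\cM$ is the union of the $\cM^{-k\one}/\cM$ for $k\ge1$. The $k$-th of these is killed by $b(\bs-\one)\cdots b(\bs-k\one)$, which is not identically zero on $\ell$ because $\ell$ is positive. So $\cT$ is a torsion $\C[t]$-module. On the other hand, the sequence $0\to R_\ell\xrightarrow{t}R_\ell\to\C_\alpha\to0$ and the assumption $\alpha\notin\Sigma(\bff)$ show that $t$ is injective on $\cM\otimes R_\ell$. Hence the localization $\cT_{(t)}$ is zero, and
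\[
\big((\cM/\cM^\bmm)\otimes_{\C[\bs]}R_\ell\big)_{(t)}\simeq(\cM_\ell/\cM_\ell^\bmm)_{(t)}.
\]
The left side has a nonzero fiber at $t=0$ by Theorem \ref{thm:known}(1) and (3). So the right side is nonzero, and $B^\bmm_{\bff,\ell}\subseteq(t)$.
\end{proof}

\section{Logarithmic lattices and the module $\shD_X[\bs]\bff^\bs$}\label{sec:lat}

The modules $V^\beta_\Lambda$ of this section are modeled on the multivariate $V$-filtration of Davis and Yang, which builds on work of Sabbah. For that filtration, flatness, compatibility with monomial changes of $\bff$, and the relation with multiplier ideals are proved in \cite{DY}. The idea of using it to control specialization is also theirs. We derive the properties we need directly, for arbitrary $\Lambda$, from a vanishing theorem of Nakano type. Such a theorem plays a related role in \cite{Wu2}.

In this section $X$ is affine and has \'etale coordinates $x_1,\dots,x_n$. We identify quasi-coherent sheaves on $X$ with their global sections. We use $dx=dx_1\wedge\dots\wedge dx_n$ to pass between left and right modules.

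\subsection{Logarithmic complexes}
For an integral divisor $G=\sum_jg_jE_j$, put
\[
I(G)=\{\phi\in\sO(U)\mid \ord_j\phi+\nu_j\ge g_j\text{ for all }j\in S\},
\]
so that $I(G)\,dx=H^0(Y,\omega_Y(E-G))$. Let $\omega_\bs=\sum_is_i\,df_i/f_i$. Let $C_\Lambda(G)$ be the complex on $Y$ whose term in degree $p-n$ is
\[
\Omega^p_Y(\log E)(-G)\otimes_{\mu^{-1}\sO_X}\mu^{-1}\shD_X\otimes_\C R_\Lambda
=\Omega^p_Y(\log E)(-G)\otimes_\C R_\Lambda[\partial_1,\dots,\partial_n],
\]
with differential
\[
\nabla(\eta\otimes P)=(d\eta+\omega_\bs\wedge\eta)\otimes P+\sum_i(dx_i\wedge\eta)\otimes\partial_iP .
\]
It is a complex of sheaves of right modules over $\shD(X)\otimes R_\Lambda$. Over $U$ it is the usual de Rham resolution of the right module attached to $\cN_\Lambda$, with augmentation $\eta\otimes P\mapsto(\bff^\bs\eta)P$. Restriction to $U$ therefore gives a $\shD(X)\otimes R_\Lambda$-linear map
\begin{equation}\label{eq:res}
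\HH^0(Y,C_\Lambda(G))\longrightarrow\cN_\Lambda .
\end{equation}
Its image contains $I(G)\bff^\bs$.

Give the $\partial_i$ and the $s_i$ degree one. Let $F_kC_\Lambda(G)$ consist, in cohomological degree $p-n$, of the elements of total degree at most $k+p-n$. Then $F_{-1}=0$, and $F_0$ is $\omega_Y(E-G)$ placed in degree $0$. The associated graded complex depends only on the direction space $\Lambda_0$ of $\Lambda$. It is the Koszul complex
\[
K_{\Lambda_0}(G)=\Big(\Omega^{n+\bullet}_Y(\log E)(-G)\otimes_\C R_{\Lambda_0}[\xi_1,\dots,\xi_n],\ \big(\omega_\bs+\textstyle\sum_i\xi_i\,dx_i\big)\wedge\Big).
\]
We use freely that cohomology on $Y$ commutes with filtered direct limits, and in particular with localization in the parameters.

\begin{lemma}\label{lm:step}
The inclusion $C_\Lambda(G+E_j)\subseteq C_\Lambda(G)$ becomes a quasi-isomorphism after inverting $L_j(\bs)+g_j$. The inclusion $K_{\Lambda_0}(G+E_j)\subseteq K_{\Lambda_0}(G)$ becomes one after inverting $L_j(\bs)$.
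\end{lemma}
\begin{proof}
Choose local coordinates on $Y$ adapted to $E$, with $E_j=(y=0)$. Let $\iota$ be contraction with $\theta=y\partial_y$. Then
\[
(\nabla\iota+\iota\nabla)(\eta\otimes P)=(\operatorname{Lie}_\theta\eta+\omega_\bs(\theta)\eta)\otimes P+\sum_i\theta(x_i)\eta\otimes\partial_iP .
\]
Modulo $y$ we have $\theta(x_i)\equiv0$ and $\omega_\bs(\theta)\equiv L_j(\bs)$. Moreover $\operatorname{Lie}_\theta$ acts as $g_j$ on $\Omega^p_Y(\log E)(-G)|_{E_j}$. So multiplication by $L_j(\bs)+g_j$ is locally homotopic to zero on $C_\Lambda(G)/C_\Lambda(G+E_j)$. The computation for $K_{\Lambda_0}$ is the same, without the Lie derivative.
\end{proof}

\subsection{Vanishing}
For $\beta\in\Q^r$ set $G_\beta=\sum_j\lceil L_j(\beta)\rceil E_j$. The local vanishing theorem of Musta\c t\u a and Popa \cite[Corollary 8.3]{MP2}, which extends a theorem of Saito to $\Q$-divisors, states that
\begin{equation}\label{eq:van}
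R^q\mu_*\big(\Omega^p_Y(\log E)(-G_\beta)\big)=0\qquad\text{for }p+q>n
\end{equation}
when $\beta\in\Q^r_{>0}$. Adding an integer multiple of $\one$ to $\beta$ changes $G_\beta$ by a principal divisor. So \eqref{eq:van} holds for all $\beta\in\Q^r$.

\begin{lemma}\label{lm:koszul}
For every $\beta\in\Q^r$ and every linear subspace $\Lambda_0\subseteq\C^r$, we have $\HH^i(Y,K_{\Lambda_0}(G_\beta))=0$ for $i\ne0$. Every nonzero linear form on $\Lambda_0$ acts injectively on $\HH^0(Y,K_{\Lambda_0}(G_\beta))$.
\end{lemma}
\begin{proof}
The vanishing for $i>0$ follows from \eqref{eq:van}. For the rest we use induction on $\dim\Lambda_0$.

Let $\Lambda_0=0$, and let $A=\sO(X)[\xi]$ be the coordinate ring of $T^*X$. For any $G$, we view $K_0(G)$ as a complex of vector bundles on $Y\times_XT^*X$, which is proper over $T^*X$. It is exact wherever the logarithmic form $\sum\xi_i\,dx_i$ is nonzero. If this form vanishes at $(y,\xi)$, then $\mu^*\xi$ kills the tangent space of the stratum of $(Y,E)$ through $y$. Divide the strata into finitely many smooth pieces, each mapping submersively onto a smooth locally closed subvariety $T\subseteq X$. Then $(\mu(y),\xi)$ lies in one of the conormal bundles $T^*_TX$. Hence the $\HH^i(Y,K_0(G))$ are finite $A$-modules whose supports have codimension at least $n$.

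The perfect pairings $\Omega^p_Y(\log E)\otimes\Omega^{n-p}_Y(\log E)\to\omega_Y(E)$ and Grothendieck duality give
\[
R\Gamma(Y,K_0(G_\beta))\simeq R\!\operatorname{Hom}_A\big(R\Gamma(Y,K_0(E-G_\beta)),A\big)[n].
\]
Since all $L_j(\one)$ are positive, $E-G_\beta=G_{\epsilon\one-\beta}$ for small rational $\epsilon>0$. Thus $R\Gamma(Y,K_0(E-G_\beta))$ has cohomology only in degrees $\le0$. Each of its cohomology modules $H$ satisfies $\operatorname{Ext}^k_A(H,A)=0$ for $k<n$, by the bound on the codimension. So the right side has no cohomology in negative degrees.

Now let $\lambda$ be a nonzero linear form on $\Lambda_0$, and consider
\[
0\to K_{\Lambda_0}(G_\beta)\xrightarrow{\ \lambda\ }K_{\Lambda_0}(G_\beta)\to K_{\ker\lambda}(G_\beta)\to0 .
\]
By induction, $\lambda$ is injective on $\HH^0$ and surjective on $\HH^i$ for $i<0$. These modules are graded and bounded below, and $\lambda$ has degree one. So $\HH^i=0$ for $i<0$.
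\end{proof}

Define $V^\beta_\Lambda=\HH^0(Y,C_\Lambda(G_\beta))$. By Lemma \ref{lm:koszul} and induction on $k$, each $F_kC_\Lambda(G_\beta)$ has hypercohomology only in degree $0$. Passing to the limit, we find that for every affine subspace $\Lambda$, including a point,
\begin{equation}\label{eq:conc}
R\Gamma(Y,C_\Lambda(G_\beta))\simeq V^\beta_\Lambda .
\end{equation}
We also obtain an exhaustive filtration of $V^\beta_\Lambda$ with $F_{-1}=0$, $F_0=I(G_\beta)\,dx$ and $\gr^FV^\beta_\Lambda=\HH^0(Y,K_{\Lambda_0}(G_\beta))$.

\begin{prop}\label{prop:lattice}
Let $\beta\in\Q^r$.
\begin{enumerate}
\item If $\Lambda$ is positive, then \eqref{eq:res} embeds $V^\beta_\Lambda$ in $\cN_\Lambda$. For $\phi\in\sO(U)$, we have $\phi\bff^\bs\in V^\beta_\Lambda$ if and only if $\phi\in I(G_\beta)$.
\item The module $V^\beta=V^\beta_{\C^r}$ satisfies $\Tor_i^{\C[\bs]}(V^\beta,\C_\alpha)=0$ for all $i>0$ and $\alpha\in\C^r$.
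\end{enumerate}
\end{prop}
\begin{proof}
On the affine variety $U$, the complex $K_{\Lambda_0}(G_\beta)$ is the Koszul complex of the regular sequence $\xi_i+\omega_\bs(\partial_i)$. So $\cN_\Lambda$ is filtered in the same way, with $F_0=\sO(U)\bff^\bs$. The graded map of \eqref{eq:res} is
\[
\HH^0(Y,K_{\Lambda_0}(G_\beta))\longrightarrow\HH^0(U,K_{\Lambda_0}(G_\beta))=\varinjlim_k\HH^0(Y,K_{\Lambda_0}(G_\beta-kE)).
\]
By Lemma \ref{lm:step} it becomes an isomorphism after inverting $\prod_jL_j$. As $\Lambda$ is positive, no $L_j$ vanishes on $\Lambda_0$. So this product acts injectively on the source, by Lemma \ref{lm:koszul}, and the graded map is injective. It follows that \eqref{eq:res} is injective and that $V^\beta_\Lambda\cap F_0\cN_\Lambda=F_0V^\beta_\Lambda$. This proves (1).

The terms of $C_{\C^r}(G_\beta)$ are flat over $\C[\bs]$. Tensoring with the Koszul resolution of $\C_\alpha$ and using \eqref{eq:conc} twice, we get
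\[
V^\beta\otimes^L\C_\alpha\simeq R\Gamma(Y,C_{\{\alpha\}}(G_\beta))\simeq V^\beta_{\{\alpha\}}.
\]
This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}
The statement is local on $X$, so we may keep the assumptions of this section. Take $\beta=\one$. Then $G_\one=\operatorname{div}(\mu^*f)$ is principal, and the hypothesis gives
\[
H^q\big(Y,\Omega_Y^{n-q}(\log E)(-G_\one)\big)=0\qquad(q>0).
\]
In the hypercohomology spectral sequence of $C_{\C^r}(G_\one)$, the only term of total degree zero is therefore the module of global sections of the last sheaf. Hence $V^\one$ is generated over $\shD_X[\bs]$ by $I(G_\one)\bff^\bs$. If $E_j$ is the strict transform of a component of $D$, then $\nu_j=L_j(\one)=1$, because $f$ is reduced. So $I(G_\one)\subseteq\sO(X)$, and
\[
V^\one\subseteq\cM .
\]

Let $\alpha$ lie on none of the hyperplanes in the theorem. Put
\[
G'=\sum_j\min\{\nu_j,L_j(\one)\}E_j\ \le\ G_\one .
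\]
Then $1\in I(G')$, so $\bff^\bs$ lies in the image of $\HH^0(Y,C_{\C^r}(G'))$. By Lemma \ref{lm:step}, the inclusion $C_{\C^r}(G_\one)\subseteq C_{\C^r}(G')$ becomes a quasi-isomorphism after inverting the $L_j(\bs)+c$ with $\nu_j\le c<L_j(\one)$. None of these vanishes at $\alpha$. So $\bff^\bs$ lies in the localization of $V^\one$ at $\alpha$, and $V^\one$ and $\cM$ have the same localization there. Proposition \ref{prop:lattice}(2) now gives $\alpha\notin\Sigma(\bff)$. \qed

\section{Linear specializations}\label{sec:spe}

\subsection{Walls}
Small jumping numbers give roots of $b_f$ by \cite{ELSV}, and jumping walls give components of $Z(B^\bmm_\bff)$ by \cite{BVV}. We show that the points of these components survive restriction to any positive line.

For $x\in X$ let $S_x=\{j\in S\mid x\in\mu(E_j)\}$. By the definition of multiplier ideals, \eqref{eq:wall} holds if and only if there is $\phi\in\sO_{X,x}$ with
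\begin{equation}\label{eq:jump}
\min_{j\in S_x}\big(\ord_j\phi+\nu_j-L_j(\beta)\big)=0\quad\text{and}\quad
\min_{j\in S_x}\big(L_j(\bmm)+\nu_j-L_j(\beta)\big)>0 .
\end{equation}

\begin{lemma}\label{lm:walls}
The set $-\Wall^\bmm(\bff)$ is a finite union of hyperplanes $\Pi$. For each $\Pi$ there are $x$, $\phi$ and $\beta\in\Pi\cap\Q^r_{>0}$ satisfying \eqref{eq:jump}, such that $\Pi$ is the only hyperplane of the form $(L_j=c)$, with $j\in S$ and $c\in\Z$, through $\beta$.
\end{lemma}
\begin{proof}
Suppose that $x$, $\phi$ and $\beta\in\Q^r_{>0}$ satisfy \eqref{eq:jump}. The inequalities $L_j\le\ord_j\phi+\nu_j$ for $j\in S_x$ define a polyhedron in $\R^r$ with $0$ in its interior and $\beta$ on its boundary. Choose a facet containing $\beta$. It spans a hyperplane $\Pi=(L_j=c)$ with $c\in\Z$ and $0<c<L_j(\bmm)+\nu_j$. Only finitely many hyperplanes arise in this way. All rational points of the facet close to $\beta$ satisfy \eqref{eq:jump}. They include the rational points of a nonempty open subset of $\Pi\cap\R^r$, and both assertions follow.
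\end{proof}

\begin{prop}\label{prop:wallpt}
If $\ell$ is a positive line, then $\ell\cap\Wall^\bmm(\bff)\subseteq Z(B^\bmm_{\bff,\ell})$.
\end{prop}
\begin{proof}
Let $\alpha\in\ell$ with $-\alpha\in\Pi$, where $\Pi,x,\phi,\beta$ are as in Lemma \ref{lm:walls}. Write $R_\ell=\C[t]$ with $t(\alpha)=0$. Shrinking $X$ around $x$ can only enlarge $B^\bmm_{\bff,\ell}$. So we may assume that $X$ is as in Section \ref{sec:lat}, that $\phi\in\sO(X)$, and that $S=S_x$.

Put $\beta'=\beta+\epsilon\one$ for a small rational $\epsilon>0$. The coefficients of $G_{\beta'}$ are $\lfloor L_j(\beta)\rfloor+1$, and \eqref{eq:jump} reads
\[
\phi\in I(G_\beta)\setminus I(G_{\beta'}),\qquad\bff^\bmm\in I(G_{\beta'}).
\]
Proposition \ref{prop:lattice}(1) gives
\[
\phi\bff^\bs\in V^\beta_\ell\setminus V^{\beta'}_\ell,\qquad\cM^\bmm_\ell\subseteq V^{\beta'}_\ell .
\]
The divisor $G_{\beta'}-G_\beta$ is the sum of the $E_j$ with $L_j(\beta)\in\Z$. For such $j$ the hyperplane $(L_j=L_j(\beta))$ is $\Pi$, so $L_j(\bs)+L_j(\beta)$ restricts on $\ell$ to a nonzero multiple of $t$. Thus $V^\beta_\ell[1/t]=V^{\beta'}_\ell[1/t]$ by Lemma \ref{lm:step}.

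The class of $\phi\bff^\bs$ in $\cN_\ell/V^{\beta'}_\ell$ is therefore nonzero and killed by a power of $t$. It is also killed by $B^\bmm_{\bff,\ell}$, because $\phi\bff^\bs\in\cM_\ell$. Hence $B^\bmm_{\bff,\ell}\subseteq(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha\in\Lambda\cap Z(B^\bmm_\bff)$, and choose a positive line $\ell\subseteq\Lambda$ through $\alpha$. If $\alpha\notin\Sigma(\bff)$ we apply Proposition \ref{prop:flatpt}. If $\alpha\in\Wall^\bmm(\bff)$ we apply Proposition \ref{prop:wallpt}. In both cases $\alpha\in Z(B^\bmm_{\bff,\ell})\subseteq Z(B^\bmm_{\bff,\Lambda})$.
\end{proof}

\subsection{Change of factorization}
Let $\bh=(h_1,\dots,h_d)$ be another tuple, with $d\ge1$. Suppose that $f_i=u_i\prod_kh_k^{a_{ik}}$, where the $u_i$ are units, $a_{ik}\in\Z_{\ge0}$, and every $h_k$ occurs in some $f_i$. Define $\rho(\bs)_k=\sum_ia_{ik}s_i$.

\begin{lemma}\label{lm:factor}
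Assume that \eqref{eq:spec} holds for the tuple $\bh$, the shift $\rho(\bmm)$ and all positive lines in $\C^d$. Then for every positive $\Lambda\subseteq\C^r$,
\[
Z(B^\bmm_{\bff,\Lambda})=\Lambda\cap Z(B^\bmm_\bff)=\Lambda\cap\rho^{-1}\big(Z(B_\bh^{\rho(\bmm)})\big).
\]
\end{lemma}
\begin{proof}
Conjugation by $\prod_iu_i^{s_i}$ is a $\C[\bs]$-linear automorphism of $\shD_X[\bs]$, so we may take all $u_i=1$. Substituting $\rho(\bs)$ in the functional equations for $\bh$ shows that the second set lies in the third. The first set always lies in the second.

Let $\alpha$ belong to the third set, and let $\ell\subseteq\Lambda$ be a positive line through it. Then $\rho$ maps $\ell$ isomorphically onto a positive line, and identifies $B^\bmm_{\bff,\ell}$ with $B^{\rho(\bmm)}_{\bh,\rho(\ell)}$. The latter ideal vanishes at $\rho(\alpha)$ by assumption. So $\alpha\in Z(B^\bmm_{\bff,\ell})\subseteq Z(B^\bmm_{\bff,\Lambda})$.
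\end{proof}

\section{Arrangements}\label{sec:arr}

\subsection{Higher direct images of logarithmic forms}
The next lemma is a local counterpart of a vanishing theorem in \cite{ESV}.

\begin{lemma}\label{lm:logrational}
If $D$ is a clean arrangement, then $R^q\mu_*\Omega^p_Y(\log E)=0$ for all $q>0$ and all $p$.
\end{lemma}
\begin{proof}
These sheaves do not depend on the choice of $\mu$, by \cite[Theorem 31.1]{MP1} applied to a resolution dominating two given ones. We work near a point of $X$, and use induction on the number of components of $D$ through it, for all $X$ at once. If there is none, $\mu$ is an isomorphism.

Otherwise write $D=D'+H$ with $H$ a component. Since $H$ is smooth, we can choose $\mu$ to be an isomorphism over $X\setminus D'$. Then $E=E'+\widetilde H$, where $E'=\mu^{-1}(D')$ and $\widetilde H$ is the strict transform. The map $\mu$ is a log resolution of $D'$. The map $\widetilde H\to H$ is a log resolution of the reduced divisor $D'\cap H$, and is an isomorphism outside it. Both divisors are clean arrangements with fewer components through the point. We conclude from the residue sequence
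\[
0\to\Omega^p_Y(\log E')\to\Omega^p_Y(\log E)\to\Omega^{p-1}_{\widetilde H}(\log E'|_{\widetilde H})\to0 .\qedhere
\]
\end{proof}

\subsection{Walls of dense edges}\label{subsec:dense}
Let $D$ be clean and $x\in D$. After shrinking $X$, the components are $H_k=(h_k=0)$ for $1\le k\le d$, with each $h_k$ reduced and vanishing at $x$. We may also assume that all intersections $H_I=\bigcap_{k\in I}H_k$ are irreducible. Since $H_I$ is smooth as a scheme, its codimension is the rank of $\{d_xh_k\}_{k\in I}$, which we denote by $\rk(I)$.

The $H_I$ with $I\neq\emptyset$ are the \emph{edges}. For an edge $W$ put $J(W)=\{k\mid W\subseteq H_k\}$ and $\rk(W)=\rk(J(W))$. The sets $J(W)$ are the nonempty flats of the matroid of the $d_xh_k$. The edge is \emph{dense} if $J(W)$ is connected, that is,
\begin{equation}\label{eq:conn}
\rk(I)+\rk(J(W)\setminus I)>\rk(W)\qquad\text{for }\emptyset\ne I\subsetneq J(W).
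\end{equation}
Decomposing a flat into its connected components, we see that every edge is the transversal intersection of the minimal dense edges containing it. So the dense edges form a building set in the sense of \cite{Li}. By \cite[Theorems 1.2 and 1.3]{Li}, blowing up their transforms in order of increasing dimension gives a log resolution. It has one divisor $E_W$ for each dense edge, with valuation $\ord_W$. For the tuple $\bh=(h_1,\dots,h_d)$, the numerical data are
\[
L_W(\bs)=\sum_{k\in J(W)}s_k,\qquad\nu_W=\rk(W).
\]

The hyperplanes in the next lemma are, for $\bmm=\one$, those of \cite[Theorem 1.4]{Wu1}. Its proof starts from the known fact that a dense edge gives a facet of the log canonical polytope; compare \cite{SZ,DY}.

\begin{lemma}\label{lm:densewall}
Let $W$ be a dense edge, $\bmm\in\Z^d_{\ge0}$, and $c$ an integer with $\rk(W)\le c<\rk(W)+L_W(\bmm)$. Then $(L_W(\bs)+c=0)\subseteq\Wall^\bmm(\bh)$.
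\end{lemma}
\begin{proof}
Let $\gamma\in\Q^d_{\ge0}$ be the average of the indicator vectors of the bases of $J(W)$. We claim that
\begin{equation}\label{eq:gamma}
L_W(\gamma)=\rk(W),\qquad L_{W'}(\gamma)<\rk(W')\quad\text{for all dense }W'\ne W .
\end{equation}
The equality is clear. For the inequality put $I=J(W)\cap J(W')$. If $I=\emptyset$, then $L_{W'}(\gamma)=0$. If $I=J(W)$, then $W'\subsetneq W$, so $L_{W'}(\gamma)=\rk(W)<\rk(W')$. In the remaining case, every basis of $J(W)$ has at most $\rk(I)$ elements in $I$. By \eqref{eq:conn}, a basis which extends a basis of $J(W)\setminus I$ has fewer. Hence $L_{W'}(\gamma)<\rk(I)\le\rk(W')$.

We have $\gamma_k>0$ for $k\in J(W)$, and we can give the other coordinates small positive values without affecting \eqref{eq:gamma}. So the points $\gamma\in\Q^d_{>0}$ satisfying \eqref{eq:gamma} are Zariski dense in $(L_W=\rk(W))$.

Choose $\ba\in\Z^d$ with $\mathbf 0\le\ba\le\bmm$ and $L_W(\ba)=c-\rk(W)$. For any such $\gamma$, put $\beta=\gamma+\ba$ and $\phi=\bh^\ba$. For every dense $W'$,
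\[
\ord_{W'}\phi+\nu_{W'}-L_{W'}(\beta)=\rk(W')-L_{W'}(\gamma)\ge0,
\]
with equality exactly for $W'=W$. Replacing $\phi$ by $\bh^\bmm$ adds $L_{W'}(\bmm-\ba)$, which is nonnegative, and is positive for $W'=W$. So \eqref{eq:jump} holds for a Zariski dense set of $\beta$ in $(L_W=c)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:arr} and Corollary \ref{cor:multi}}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
The modules $\cM^\bmm_\Lambda$ are compatible with \'etale pullback. So each side of \eqref{eq:spec} is the union of the corresponding sets for finitely many \'etale charts covering $X$. A chart that misses $D$ contributes nothing. We may thus assume that we are in the situation of \S\ref{subsec:dense}. Each $f_i$ is then a unit times a monomial in $\bh$, and $\rho$ maps $\Z^r_{>0}$ into $\Z^d_{>0}$. By Lemma \ref{lm:factor}, it suffices to treat the tuple $\bh$ and a shift $\bmm\in\Z^d_{>0}$.

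By Lemma \ref{lm:logrational} and Theorem \ref{thm:flat},
\[
\Sigma(\bh)\subseteq\bigcup_{W\text{ dense}}\ \bigcup_{\rk(W)\le c<|J(W)|}(L_W(\bs)+c=0).
\]
Since $|J(W)|\le L_W(\bmm)$, Lemma \ref{lm:densewall} shows that the right side lies in $\Wall^\bmm(\bh)$. Theorem \ref{thm:main} now gives \eqref{eq:spec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
Theorem \ref{thm:arr} and Lemma \ref{lm:factor} give $Z(B_\bff)=\rho^{-1}(Z(B^\bmm_\bh))$. It remains to show that
\[
Z(B^\bmm_\bh)=\bigcup_{\mathbf 0\le\ba\le\bmm-\one}\big(Z(B_\bh)-\ba\big).
\]
Form the modules $\cM^\ba$ for the tuple $\bh$. For $\ba$ in this range, $\cM^\ba/\cM^{\ba+\one}$ is a subquotient of $\cM/\cM^\bmm$, and its annihilator has zero locus $Z(B_\bh)-\ba$. This gives one inclusion.

Conversely, $\cM/\cM^\bmm$ has a finite filtration with quotients $\cM^\bb/\cM^{\bb+\bee_k}$, where $\bee_k$ is a unit vector and $\mathbf 0\le\bb\le\bmm-\bee_k$. Let $\ba$ be the coordinatewise minimum of $\bb$ and $\bmm-\one$. Then $\ba\le\bb$ and $\bb+\bee_k\le\ba+\one$. So this quotient is a subquotient of $\cM^\ba/\cM^{\ba+\one}$, which gives the other inclusion.
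\end{proof}

\section{Locally quasi-homogeneous counterexamples}\label{sec:ex}

We prove Theorem \ref{thm:counter}. Until \S\ref{subsec:smooth} we take
\[
g=u^5+u^3vx+x^2y,\qquad q=v^2-u^2,\qquad\bff=(g,v-u,v+u),\qquad f=gq .
\]
The polynomial $f$ has degree $7$ for the weights $(1,1,1,3)$ on $(u,v,x,y)$.

\subsection{Local models}\label{subsec:models}
Where $x\ne0$, the functions $u,v,x,g$ are coordinates. Where $x=0$ and $u\neq0$, the function $g$ is a unit. So $D$ has normal crossings outside the plane $u=x=0$. Near a point of this plane with $y\neq0$,
\[
g=y\Big(x+\frac{u^3v}{2y}\Big)^2+u^5\Big(1-\frac{uv^2}{4y}\Big)=\Big(1-\frac{uv^2}{4y}\Big)(x'^2+u^5)
\]
for a new analytic coordinate $x'$ replacing $x$. Near a point of the plane with $y=0$ and $v\ne0$, we put $x'=vx$ and $y'=y/v^2$. Thus at each point of the plane, $f$ is a unit times one of the following polynomials in suitable coordinates.
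\[
\begin{array}{l|l|l|c}
\text{points of the plane}&\text{model}&\text{weights}&\text{degree}\\ \hline
v\ne0,\ y\ne0&p_1=x'^2+u^5&(u,x')\colon(2,5)&10\\
v\ne0,\ y=0&p_2=u^5+u^3x'+x'^2y'&(u,x',y')\colon(1,2,1)&5\\
v=0,\ y\ne0&p_3=(v^2-u^2)(x'^2+u^5)&(u,v,x')\colon(2,2,5)&14\\
v=0,\ y=0&f&(u,v,x,y)\colon(1,1,1,3)&7
\end{array}
\]
In particular $D$ is locally quasi-homogeneous. Away from its own origin, each model has only normal crossings and singularities from earlier rows.

\subsection{The number $-6/7$ is not a root}\label{subsec:notroot}
Let $\shD$ be the Weyl algebra in variables $z_1,\dots,z_k$, and let $e$ be the class of $1$ in $\Delta=\shD/\sum_i\shD z_i$. The following observation is standard.

\begin{lemma}\label{lm:delta}
Let $p$ be weighted homogeneous of degree $d$ for positive weights $w=(w_i)$, and put $|w|=\sum_iw_i$. Suppose that $a$ is a root of $b_p$, but not of the local $b$-function at any point other than $0$. Let $s$ act on $\Delta$ as $a$. Then there is a $\shD[s]$-linear map $\shD[s]p^s\to\Delta$ which sends $p^s$ to a nonzero combination of the $\partial^\kappa e$ with $w\cdot\kappa=-da-|w|$.
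\end{lemma}
\begin{proof}
The cokernel of $s-a$ on $\shD[s]p^s/\shD[s]p^{s+1}$ is nonzero and supported at $0$. By Kashiwara's equivalence it is a direct sum of copies of $\Delta$. Project to one of them. The image of the generator $p^s$ is nonzero, and $\sum_iw_iz_i\partial_i$ acts on it by $da$. The same operator acts on $\partial^\kappa e$ by $-|w|-w\cdot\kappa$.
\end{proof}

Take $a=-6/7$, which is not a root at a normal crossing point. Recall that local $b$-functions are unchanged by units and by analytic changes of coordinates. For $p_1$ and $p_2$, the number $-da-|w|$ is not an integer. For $p_3$ it equals $3$, which is not a nonnegative integer combination of $2$ and $5$. Applying the lemma row by row, we see that $a$ is not a root for $p_1$, $p_2$ or $p_3$.

Suppose that $b_f(a)=0$. For $f$ we have $-da-|w|=0$, so the lemma gives a map with $f^s\mapsto e$. Then $P(a)e=0$ for every $P(s)$ that annihilates $f^s$. Put
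\[
\theta=x\partial_x-2y\partial_y,\qquad\eta=x\partial_v-u^3\partial_y,
\]
\begin{equation}\label{eq:P}
P(s)=\theta\,(v\partial_v-\theta-2s)-(s+1-x\partial_x+y\partial_y)\,\eta .
\end{equation}
We have
\[
\theta g=v\partial_vg=u^3vx,\qquad\eta g=0,\qquad(x\partial_x-y\partial_y)g=g-u^5 .
\]
Therefore
\[
(v\partial_v-\theta-2s)f^s=\frac{2su^2}{q}f^s,\qquad\eta f^s=\frac{2svx}{q}f^s .
\]
It follows that each of the two products in \eqref{eq:P} sends $f^s$ to $2s^2u^5vx\,f^{s-1}$. So $P(s)f^s=0$. On the other hand $\theta e=e$, $v\partial_ve=-e$ and $\eta e=0$, which gives
\[
P(a)e=-2(a+1)e\ne0 .
\]
This contradiction shows that $b_f(-6/7)\ne0$.

\subsection{The hyperplane $5s_1+s_2+s_3+6=0$}\label{subsec:hyp}
Let $\alpha$ be a point of this hyperplane such that $\alpha_2,\alpha_3$ are distinct positive real numbers and no $\alpha_i$ is an integer. Such points are Zariski dense in the hyperplane. Write $\cN_\alpha=\C[u,v,x,y,1/f]\bff^\alpha$. We construct a linear form $\mathcal I$ on $\cN_\alpha$ which kills the images of $\partial_u,\partial_v,\partial_x,\partial_y$ and satisfies $\mathcal I(\bff^\alpha)\neq0$.

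We have
\[
\cN_\alpha[1/x]=\bigoplus_{k\in\Z}\C[u,v,1/q,x^{\pm1}]\,g^k\bff^\alpha,\qquad
\partial_y(g^k\bff^\alpha)=(\alpha_1+k)x^2g^{k-1}\bff^\alpha .
\]
So $\partial_y$ is bijective on this module, and its inverse commutes with all four partial derivatives. Put
\[
\cL=\C[u^{\pm1},v,1/q]\;u^{5\alpha_1}(v-u)^{\alpha_2}(v+u)^{\alpha_3}.
\]
The binomial expansion of
\[
g^{\alpha_1+k}=u^{5(\alpha_1+k)}\big(1+u^{-2}vx+u^{-5}x^2y\big)^{\alpha_1+k}
\]
defines a map from $\cN_\alpha[1/x]$ to Laurent series in $x$ with coefficients in $\cL[y]$. This map is compatible with the partial derivatives. For $\psi\in\cN_\alpha$, let $\lambda(\psi)\in\cL$ be the coefficient of $x^{-1}y^0$ in $\partial_y^{-1}\psi$.

The map $\lambda$ commutes with $\partial_u$ and $\partial_v$. It kills $\partial_x\cN_\alpha$, because a derivative has no residue. It kills $\partial_y\cN_\alpha$, because the expansion of an element of $\cN_\alpha$ has no pole in $x$. Since $\partial_y^{-1}\bff^\alpha=g\bff^\alpha/((\alpha_1+1)x^2)$, we find
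\[
\lambda(\bff^\alpha)=u^{5\alpha_1+3}\,v\,(v-u)^{\alpha_2}(v+u)^{\alpha_3}.
\]

Now put $v=u\tau$. Let $\Gamma$ be the product of the circle $|u|=1$ with a Pochhammer contour around $\tau=\pm1$. As $5\alpha_1+\alpha_2+\alpha_3=-6$ is an integer, the elements of $\cL$ are single-valued along $\Gamma$ once a branch is fixed. Define
\[
\mathcal I(\psi)=\int_\Gamma\lambda(\psi)\,du\wedge dv .
\]
By Stokes' theorem and the properties of $\lambda$, the form $\mathcal I$ kills all partial derivatives. Moreover
\[
\lambda(\bff^\alpha)\,du\wedge dv=\tau(\tau-1)^{\alpha_2}(\tau+1)^{\alpha_3}\,\frac{du}{u}\wedge d\tau .
\]
Since $\alpha_2,\alpha_3\notin\Z$, the number $\mathcal I(\bff^\alpha)$ is a nonzero multiple of
\[
\int_{-1}^1\tau(1-\tau)^{\alpha_2}(1+\tau)^{\alpha_3}\,d\tau .
\]
Comparing the integrand at $\tau$ and $-\tau$ shows that this integral has the sign of $\alpha_3-\alpha_2$. So $\mathcal I(\bff^\alpha)\ne0$.

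Let $b\in B_\bff$, and write $b(\bs)\bff^\bs=Q(\bs)\bff^{\bs+\one}$. The $f_i$ are weighted homogeneous, so we may replace $Q$ by its homogeneous part of weight $-7$. Write $Q=\sum_\kappa\partial^\kappa c_\kappa$, with the polynomial coefficients on the right. Then $c_0=0$, since no nonzero polynomial has negative weight. Thus $b(\alpha)\bff^\alpha$ is a sum of partial derivatives of elements of $\cN_\alpha$. Applying $\mathcal I$ gives $b(\alpha)=0$. By density, $b$ vanishes on the whole hyperplane. This completes the proof of Theorem \ref{thm:counter}(1).

\subsection{Smooth components}\label{subsec:smooth}
For part (2), let $\bff'=(z,z-g,v-u,v+u)$ with exponents $(s_0,s_1,s_2,s_3)$. Put $f'=z(z-g)q$ and $a=-11/12$.

The divisor of $f'$ has normal crossings outside the plane $u=x=z=0$. Along this plane we use the coordinates of \S\ref{subsec:models} and rescale $z$ by a unit. We obtain the models
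\[
z(z-p_1),\qquad z(z-p_2),\qquad z(z-p_1)q,\qquad f' .
\]
They are weighted homogeneous if $z$ has weight $10,5,10,5$ respectively, and their degrees are $20,10,24,12$. So the divisor is locally quasi-homogeneous. The number $-da-|w|$ is not an integer for the first two models. It is $3$ for the third and $0$ for $f'$. As in \S\ref{subsec:notroot}, a root of $b_{f'}$ at $a$ would give a map with $f'^s\mapsto e$.

Let $P'(s)$ be obtained from \eqref{eq:P} by replacing $s+1$ with $2s+1-z\partial_z$. We have $(2s-z\partial_z)f'^s=-sg(z-g)^{-1}f'^s$. Using this, the earlier computation shows that both products in $P'(s)$ send $f'^s$ to
\[
-\frac{2s^2u^5vx}{(z-g)q}\,f'^s .
\]
So $P'(s)f'^s=0$, while $P'(a)e=-2(a+1)e\neq0$. Hence $b_{f'}(-11/12)\ne0$.

Finally, take $\alpha$ as in \S\ref{subsec:hyp}, and write $\alpha_1=\alpha_0'+\alpha_1'+1$ with $\alpha_0',\alpha_1'\notin\Z$. Put $\alpha'=(\alpha_0',\alpha_1',\alpha_2,\alpha_3)$. Substitute $z=g\zeta$ and integrate with respect to $dz=g\,d\zeta$ over a Pochhammer contour around $\zeta=0,1$. This defines a map
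\[
\C[u,v,x,y,z,1/f']\,\bff'^{\alpha'}\longrightarrow\cN_\alpha
\]
which kills the image of $\partial_z$ and commutes with the other partial derivatives. By the beta integral it sends $\bff'^{\alpha'}$ to a nonzero multiple of $\bff^\alpha$. Composing with $\mathcal I$ and repeating the last paragraph of \S\ref{subsec:hyp}, with weight $-12$ in place of $-7$, we get
\[
(5s_0+5s_1+s_2+s_3+11=0)\subseteq Z(B_{\bff'}).
\]
This hyperplane contains $\delta(-11/12)$, and Theorem \ref{thm:counter} is proved. \qed

\end{document}
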